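# Nonlinear renewal theorems with sharp moment conditions and without slowly changing paths

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the moments needed for the second order expansion of the expected first passage time of a perturbed random walk. For perturbations controlled over windows of length $n^\alpha$, $1/2<\alpha<1$, Nagai and Zhang assumed $E|X|^{2/\alpha}<\infty$. We show that their theorem is valid under $E|X|^r<\infty$ exactly when $r>1+1/\alpha$. With the usual form of their lower tail condition, $P\{|X|>x\}=O(x^{-1-1/\alpha})$ is necessary and sufficient. We give the exact criterion for general windows; the shortest possible window is $\sqrt{n\log n}$. We also replace slow change of the paths by a weaker condition at stopping times. With finite variance alone, this gives the expansion for martingale perturbations of every order $o(\sqrt n)$, added to smooth trends of order $o(n)$.

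## 1. Introduction

Throughout, $X,X_1,X_2,\ldots$ are i.i.d. and non-lattice, with mean $\mu>0$ and variance $\sigma^2<\infty$. They are adapted to a filtration $\{\mathcal F_n\}$, and $X_n$ is independent of $\mathcal F_{n-1}$. A *perturbation* is an adapted real sequence $\{\xi_n\}$ with $\xi_0=0$. Put $S_n=X_1+\cdots+X_n$ and

$$Z_n=S_n+\xi_n,\quad T_b=\inf\{n\ge1:Z_n>b\},\quad \tau_b=\inf\{n\ge1:S_n>b\},\quad R_b=Z_{T_b}-b. \tag{1.1}$$

By linear renewal theory [7, 16], $S_{\tau_b}-b$ converges in distribution to $H(dx)=P\{S_{\tau_0}>x\}dx/ES_{\tau_0}$, and its mean converges to $\kappa=ES_{\tau_0}^2/(2ES_{\tau_0})$. Thus $\mu E\tau_b=b+\kappa+o(1)$, and $E\tau_x\le C(1+x)$ for $x\ge0$. Our subject is the nonlinear counterpart

$$\mu ET_b=b-E\zeta_{n_b}+\kappa+o(1),\qquad n_b=\lfloor b/\mu\rfloor, \tag{1.2}$$

in which $\zeta_n$ is $\xi_n$ or a truncation of it.

Such expansions go back to Woodroofe [15] and to Lai and Siegmund [10, 11], who introduced the slow change condition

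$$\lim_{\delta\to0}\limsup_{n\to\infty}P\Big\{\max_{1\le j\le\delta n^\alpha}|\xi_{n+j}-\xi_n|>\epsilon\Big\}=0,\qquad\forall\epsilon>0. \tag{1.3}$$

They were developed by Hagwood and Woodroofe [8], Zhang [18], Aras and Woodroofe [3], and Kim and Woodroofe [9], among others. Nagai and Zhang [14] were able to admit perturbations that are stochastically unbounded after centering. Let $1/2<\alpha\le1$ and $\zeta_n=(\xi_n\wedge\theta n^\alpha)\vee(-\theta^*n^\alpha)$. For positive constants $\delta_0,\theta,K,w_0$ and $\theta^*<K\mu$, with $\theta<\mu$ if $\alpha=1$, they assume

$$bP\{T_b\le\delta_0b/\mu\}\to0,\qquad nP\Big\{\max_{\delta_0n<k\le n}\xi_k>\theta n^\alpha\Big\}\to0, \tag{1.4}$$

$$\sum_{k\ge n+Kn^\alpha}P\{\xi_k\le-(k-n)\mu+w_0k^\alpha\}\to0, \tag{1.5}$$

$$\Big\{\max_{0\le j\le Mn^\alpha}|\xi_{n+j}-\zeta_n|\wedge n^\alpha,\ n\ge1\Big\}\ \text{is uniformly integrable for each }M, \tag{1.6}$$

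$$\max_{1\le j\le n^\alpha}|\xi_{n+j}-\zeta_n|=o_P(1). \tag{1.7}$$

Their Theorem 2.1 gives (1.2) when also $E|X|^{2/\alpha}<\infty$. They note that the condition usually imposed in place of (1.5) is the stronger one

$$\sum_kP\{\xi_k\le-w_1k^\alpha\}<\infty\quad\text{for some }w_1>0. \tag{1.8}$$

Condition (1.7) implies (1.3), by comparison of both terms with $\zeta_{n-1}$.

For $\alpha=1$ this theorem needs only finite variance. It is natural to hope that the same is true for $\alpha<1$. We show that it is not, and that the critical exponent is $1+1/\alpha$ rather than $2/\alpha$. The exponent $1+1/\alpha$ occurs in [9] in sufficient conditions for a Blackwell-type theorem and for the limit law of $R_b$, but the expansion of $ET_b$ there uses more than $2/\alpha$ moments.

We also dispense with (1.3), which excludes martingale perturbations as small as $n^\gamma$, $\gamma>1/4$. Woodroofe [17] weakened slow change for the limit law of $R_b$; see also Melfi [13]. Here we do so for $ET_b$.

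Section 2 contains the expansions. Section 3 gives examples outside the earlier theory and the counterexamples that prove sharpness. Section 4 supplies the uniform integrability on which the proofs rest.

## 2. Expectation of stopping rules

We write $\bar X_k=X_k-\mu$, $\bar S_k=S_k-k\mu$, $W_k=\max_{j\le k}|\bar S_j|$ and $\Delta\xi_k=\xi_k-\xi_{k-1}$. The letter $C$ denotes constants that may change from place to place.

Let $\mathcal T$ be a family of sequences $\{\nu_n\}$ of bounded positive stopping times. An integrable perturbation $\{\eta_n\}$ is *slowly changing in mean along* $\mathcal T$ if, for every $\{\nu_n\}\in\mathcal T$,

$$E\eta_{\nu_n}-E\eta_n\to0, \tag{2.1}$$

$$\Delta\eta_{\nu_n+1}=o_P(1), \tag{2.2}$$

$$\{(\Delta\eta_{\nu_n}-Y_{\nu_n})^+\}\ \text{is uniformly integrable}. \tag{2.3}$$

Here $Y_k\ge0$ is a fixed adapted sequence, possibly zero, such that the pairs $(X_k,Y_k)$ are identically distributed, $(X_k,Y_k)$ is independent of $\mathcal F_{k-1}$, and $EY_1^2<\infty$. Conditions (2.1) and (2.2) are modeled on the definition of an amart [4] and on Aldous's tightness criterion [1]. For renewal theory with stochastically dominated increments, see Alsmeyer [2].

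A *window* is a positive function $a(t)$, $t\ge1$, such that $a(t)/\sqrt t$ is nondecreasing and $a(t)/t$ is nonincreasing with limit $0$. Put $a_n=a(n)$. We use two families:

- $\mathcal T_a$ consists of the sequences with $|\nu_n-n|\le Ca_n$ for some $C$ and $\nu_n-n=o_P(a_n)$.
- $\mathcal T^*$ consists of those with $\nu_n\le Cn$ and $E(\nu_n-n)^2\le Cn$ for some $C$.

We call $\{\xi_n\}$ *$a$-regular* if two requirements are met. First, for some positive $\delta_0,\theta,K$ and $0<\lambda<1$,

$$bP\{T_b\le\delta_0b/\mu\}\to0,\qquad nP\Big\{\max_{\delta_0n<k\le n}\xi_k>\theta a_n\Big\}\to0, \tag{2.4}$$

$$\sum_{k\ge n+Ka_n}P\{\xi_k\le-\lambda\mu(k-n)\}\to0. \tag{2.5}$$

Second, there is a perturbation $\{\zeta_n\}$, slowly changing in mean along $\mathcal T_a$, with $|\zeta_n|\le Ca_n$ and

$$\max_{n\le k\le n+a_n}|\zeta_k|=o_P(a_n),\qquad a_nP\{\xi_k\ne\zeta_k\text{ for some }n\le k\le n+a_n\}\to0. \tag{2.6}$$

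**Theorem 2.1.** *Let $a$ be a window, and consider the condition*

$$\liminf_{t\to\infty}\frac{a(t)^2}{t\log t}>0,\qquad\limsup_{t\to\infty}\,t\,a(t)P\{|X|>a(t)\}<\infty. \tag{2.7}$$

(i) *If (2.7) holds, then for every $a$-regular perturbation $R_b$ converges in distribution to $H$ and (1.2) holds.*

(ii) *If (2.7) fails, then (1.2) fails for some $a$-regular perturbation with $\zeta_n=\xi_n$. It can be chosen so that $0\le\xi_n\le a_n$, $E\xi_n\le1$, and $E\max_{j\le Ma_n}|\xi_{n+j}-\xi_n|\to0$ for every $M$.*

**Corollary 2.1.** *Let $1/2<\alpha<1$, and suppose that (1.3), (1.4) and (1.6) hold. Then (1.2) holds, with the $\zeta_n$ of (1.6), in each of the following cases:*

(i) *(1.8) holds and $P\{|X|>x\}=O(x^{-1-1/\alpha})$;*

(ii) *(1.5) holds and $E|X|^r<\infty$ for some $r>1+1/\alpha$.*

*Both are sharp. For every $X$ violating the tail bound in* (i)*, (1.2) fails for some perturbation satisfying (1.3)–(1.8). For some $X$ with $E|X|^{1+1/\alpha}<\infty$, it fails for a perturbation satisfying (1.3)–(1.7).*

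**Remark 2.1.** The window $\sqrt t$ violates (2.7) for every $X$, even a bounded one. For $a(t)=\sqrt{t\log(et)}$, (2.7) says that $P\{|X|>x\}=O(x^{-3}\log x)$. Three moments suffice for all windows satisfying the first half of (2.7), whereas $2/\alpha\to4$ as $\alpha\downarrow1/2$.

The next theorem shows what can be done with finite variance alone.

**Theorem 2.2.** *Let $\xi_n=f(n)+\eta_n$ for $n\ge1$, where $f\in C^2[1,\infty)$, $f'(t)\to0$ and $tf''(t)\to0$. Suppose that $\{\eta_n\}$ is slowly changing in mean along $\mathcal T^*$ and that, for some $0<w<\mu$,*

$$E\max_{k\le n}\eta_k^2=O(n),\qquad\sum_kP\{\eta_k<-wk\}<\infty. \tag{2.8}$$

*Let $t_b$ solve $\mu t+f(t)=b$. Then $R_b$ converges in distribution to $H$, and*

$$ET_b=t_b+\frac{\kappa-E\eta_{\lfloor t_b\rfloor}}{\mu+f'(t_b)}+o(1). \tag{2.9}$$

*For $f=0$ this is (1.2) with $\zeta_n=\xi_n$.*

**Remark 2.2.** Proposition 3.1 below yields (1.2) for perturbations of every order $o(\sqrt n)$. At order $\sqrt n$ it can fail. For $\xi_n=\sqrt n$, (2.9) shows that the right side of (1.2) is too small by $1/(2\mu)$. The perturbation $\eta_n=-\bar S_n$ satisfies all hypotheses of Theorem 2.2 except (2.2), and $T_b=n_b+1$ when $f=0$. So (2.2) cannot be omitted. We do not claim that (2.1)–(2.3) are necessary for an individual perturbation.

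We use the martingale form [5] of the Fuk–Nagaev inequality [6]. If $u_j$ are martingale differences with conditional variances at most $v$, then for $x>0$ and $q\ge1$,

$$P\Big\{\max_{j\le k}(u_1+\cdots+u_j)>x,\ \max_{j\le k}u_j\le x/q\Big\}\le(eqkv/x^2)^q. \tag{2.10}$$

With $q=2$ this gives, for every $\epsilon>0$,

$$\sum_kP\{W_k>\epsilon k\}<\infty,\qquad kP\{W_k>\epsilon k\}\to0. \tag{2.11}$$

We apply (2.1)–(2.3) to stopping times indexed by $b$ and centered at an integer $n=n(b)\to\infty$. This is legitimate, since we may pass to a sequence of values of $b$ along which $n$ increases strictly, and put $\nu_n=n$ for the remaining $n$. Also, (2.1) with $\nu_n=n+1$ implies

$$|E\eta_n-E\eta_m|\le C|n-m|. \tag{2.12}$$

*Proof of Theorem* 2.1(i). Write $n=n_b$ and $T=T_b$. Let $T'=T'_b$ and $R'_b$ be the passage time and overshoot of $S_k+\zeta_k$.

The sequence $\{\zeta_k\}$ satisfies (2.4) with $\delta_0=1/2$, because $T'\le b/(2\mu)$ forces $W_n>b/4$ for large $b$, and (2.11) applies. It satisfies (2.5) for large $K$, because $a_k\le(k-n)(1/K+a_n/n)$ when $k\ge n+Ka_n$. Put $B=\{|T-n|>Ma_n\}$ and $B'=\{|T'-n|>Ma_n\}$. Theorem 4.2 gives

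$$\lim_{M\to\infty}\limsup_{b\to\infty}\big(E[|T-n|;B]+E[|T'-n|;B']\big)=0. \tag{2.13}$$

In particular, $P(B\cup B')\to0$ for each large $M$.

On $B\cup B'$ we have $|T-T'|\le2|T-n|I_B+2|T'-n|I_{B'}$. Off this event, $|T-T'|\le2Ma_n$. Moreover, the two passage times and the two overshoots then agree unless $\xi_k\ne\zeta_k$ for some $|k-n|\le Ma_n$. This range of $k$ is covered by a bounded number of intervals $[m,m+a_m]$ with $a_m\sim a_n$. Hence (2.6) and (2.13) give $E|T-T'|\to0$ and $P\{R_b\ne R'_b\}\to0$. It remains to treat $T'$.

Off $B'$, comparison of the process with $b$ at times $T'-1$ and $T'$ gives

$$\mu|T'-n|\le2\mu+W_{2n}+\max_{|k-n|\le Ma_n+1}|\zeta_k|=o_P(a_n).$$

Let $\nu$ be $T'$ truncated to the interval with endpoints $n\pm\lceil Ma_n\rceil$. Then $\nu$ is admissible for $\mathcal T_a$, and so is $\nu+j$ for fixed $j$. Off $B'$ we have $\nu=T'$. On $B'$, since $a_k\le a_n+|k-n|$ for large $n$,

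$$|\zeta_{T'}|+|\zeta_{T'-1}|+|\zeta_\nu|\le C|T'-n|. \tag{2.14}$$

By (2.1), (2.13) and (2.14), $E\zeta_{T'}-E\zeta_n\to0$. Wald's identity now gives

$$\mu ET'_b=b+ER'_b-E\zeta_{n_b}+o(1).$$

We apply Theorem 4.1 to $\{\zeta_k\}$, with $G_b$ the whole space. Condition (4.1) follows from the last display and (2.12). Condition (4.2) follows from (2.3), (2.13) and (2.14), and (4.3) follows from (2.2). Thus $R'_b$ converges in distribution to $H$ and $ER'_b\to\kappa$. □

*Proof of Corollary* 2.1, *sufficiency*. Take $a(t)=t^\alpha$, so that (2.7) holds in both cases. Condition (1.4) is (2.4), and (1.8) implies (2.5). The preceding proof used (2.5) for $\{\xi_n\}$ only through Theorem 4.2, which also covers case (ii). So we need only verify the second requirement of $a$-regularity.

Let $\zeta_k^\circ$ be $\xi_k$ truncated at $\pm(1+\theta\vee\theta^*)k^\alpha$, and let $D_n$ be the variable in (1.6) with $M=1$. If $D_n<n^\alpha$, then $\xi_k=\zeta_k^\circ$ on $[n,n+n^\alpha]$. Uniform integrability gives $n^\alpha P\{D_n=n^\alpha\}\to0$. Whether or not $D_n<n^\alpha$,

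$$\max_{n\le k\le n+n^\alpha}|\zeta_k^\circ-\zeta_n|\le CD_n. \tag{2.15}$$

Summing oscillations over $O(n^{1-\alpha})$ consecutive windows gives $E\max_{k\le2n}|\zeta_k^\circ|=O(n^{1-\alpha})=o(n^\alpha)$. This proves (2.6) for $\zeta^\circ$.

Let $\{\nu_n\}\in\mathcal T_a$ and $i\in\{-1,0,1\}$. The variables $\zeta^\circ_{\nu_n+i}-\zeta_n^\circ$ are uniformly integrable by (2.15). They tend to zero in probability by (1.3), applied at time $n-\lceil\delta n^\alpha\rceil$. Hence (2.1)–(2.3) hold with $Y_k=0$.

Finally, $\xi_n=o_P(n^\alpha)$, so $\zeta_n^\circ=\zeta_n$ with probability tending to one. By (2.15), $E|\zeta_n^\circ-\zeta_n|\to0$. □

*Proof of Theorem* 2.2. Write $\varphi(t)=\mu t+f(t)$, $t=t_b$, $n=\lfloor t\rfloor$ and $T=T_b$. There is a function $\epsilon(t)\to0$ such that, for all $k\ge1$,

$$|f(k)-f(t)|\le\epsilon(t)|k-t|,\qquad|f(k)-f(t)-f'(t)(k-t)|\le\epsilon(t)(k-t)^2/t. \tag{2.16}$$

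For $k\ge t/2$ this is Taylor's theorem. For $k<t/2$ both left sides are uniformly $o(t)$.

Choose a large integer $C_0$. For large $b$ and $k\ge C_0n$,

$$P\{T>k\}\le P\{\eta_k<-wk\}+P\{\bar S_k\le-(\mu-w)k/2\}.$$

So $E(T-C_0n)^+\to0$ by (2.8) and (2.11). Put $N=2C_0n$, $\nu=T\wedge N$, $G_b=\{T\le N\}$ and $\varrho_b=E[R_b;G_b]$. Then $ET-E\nu\to0$ and $P(G_b^c)=o(1/n)$.

Let $D=\max_{1\le k\le N}|Z_k-\varphi(k)|$. Doob's inequality and (2.8) give $ED^2=O(n)$. If $\nu<t$ then $Z_\nu>b$, and if $\nu-1>t$ then $Z_{\nu-1}\le b$. By (2.16), $|\nu-t|\le1+2D/\mu$ for large $b$. Thus $\nu$ is admissible for $\mathcal T^*$.

On $G_b^c$ we have $0\le b-Z_N\le D$, so $EZ_\nu=b+\varrho_b+o(1)$ by the Cauchy–Schwarz inequality. On the other hand, Wald's identity, (2.1) and (2.16) give $EZ_\nu=b+\varphi'(t)E(\nu-t)+E\eta_n+o(1)$. Therefore

$$ET_b=t_b+\frac{\varrho_b-E\eta_{\lfloor t_b\rfloor}}{\varphi'(t_b)}+o(1). \tag{2.17}$$

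For large $b'\le b$, put $t'=t_{b'}$. We have $t-t'\le C(b-b')$ and $|\varphi'(t)-\varphi'(t')|\le C(t-t')/t'$. By (2.12), $|E\eta_{\lfloor t'\rfloor}|\le Ct'$. These bounds, (2.12) and (2.17) yield (4.1). Conditions (4.2) and (4.3) follow from (2.3) and (2.2), since $T=\nu$ on $G_b$ and $f'\to0$. Theorem 4.1 gives the limit law and $\varrho_b\to\kappa$, which proves (2.9). □

## 3. Examples and counterexamples

**Proposition 3.1.** *Let $Y_k$ be as in (2.3), and let $\epsilon_k\to0$ be constants. If*

$$|\Delta\eta_k|\le\epsilon_kY_k,\qquad|E(\Delta\eta_k\mid\mathcal F_{k-1})|\le\epsilon_k/\sqrt k,$$

*then $\{\eta_n\}$ satisfies the hypotheses of Theorem* 2.2.

*Proof.* Write $\eta=\eta'+\eta''$ for the Doob decomposition, with $\eta'$ the martingale. Then $|\eta_k''|$ has a deterministic bound of order $o(\sqrt k)$. Also $|\eta''_k-\eta''_n|\le o(1)|k-n|/\sqrt n$ uniformly in $k$, as one sees by treating $k\ge n/2$ and $k<n/2$ separately. Optional stopping gives (2.1).

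Next, $E|\Delta\eta_{\nu_n+1}|\le E\epsilon_{\nu_n+1}\,EY_1\to0$, which gives (2.2). Condition (2.3) holds with $Y_k$ replaced by $CY_k$. The first part of (2.8) follows from Doob's inequality. For the second, (2.10) gives

$$P\{\eta'_k<-\mu k/4\}\le kP\{C(1+Y_1)>k\}+O(k^{-2}),$$

which is summable. □

Here are two applications, both under finite variance only.

First, let $\xi_n=\sum_{k\le n}c_kU_k$, where the $(X_k,U_k)$ are i.i.d. and generate the filtration, $EU_1=0$ and $EU_1^2<\infty$. Then $\mu ET_b=b+\kappa+o(1)$ whenever $c_k\to0$, however slowly.

Second, let $\xi_n=n^\gamma g(\bar S_n/\sqrt n)$ with $\gamma<1/2$, where $g\in C^2$ and $g(x),g'(x),xg'(x),g''(x)$ are bounded. Taylor's theorem gives $|\Delta\xi_k|\le Ck^{\gamma-1/2}(1+|\bar X_k|)$ and $|E(\Delta\xi_k\mid\mathcal F_{k-1})|\le Ck^{\gamma-1}$. Hence

$$\mu ET_b=b-n_b^\gamma\,Eg(\bar S_{n_b}/\sqrt{n_b})+\kappa+o(1).$$

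Take $1/4<\gamma<1/2$, with $c_k=k^{\gamma-1/2}$ and $EU_1^2>0$ in the first example, and $g$ nonconstant in the second. The change in $\xi_n$ over $\sqrt n$ steps is then of order $n^{\gamma-1/4}$. So (1.3) fails for every $\alpha\ge1/2$.

Theorem 2.2 also covers the classical type of condition with $\alpha=1$.

**Proposition 3.2.** *Suppose that $|\eta_k|\le Ck$, that $\{\eta_k\}$ satisfies (1.3) with $\alpha=1$, and that $D_m=\max_{m\le k\le2m}|\eta_k-\eta_m|$ is uniformly integrable. Then $\{\eta_k\}$ is slowly changing in mean along $\mathcal T^*$, and the first part of (2.8) holds.*

*Proof.* We have $ED_m^2\le CmED_m=O(m)$. Minkowski's inequality over dyadic $m$ gives the last assertion.

Let $\nu=\nu_n+i$, where $\{\nu_n\}\in\mathcal T^*$ and $|i|\le1$, and put $m=\lceil\epsilon n\rceil$ with $\epsilon<1/2$. The variable $\eta_{\nu\vee m}-\eta_n$ is bounded by a sum of a fixed number of the $D_j$, and it is $o_P(1)$ by (1.3). Also $E|\eta_\nu-\eta_{\nu\vee m}|\le CmP\{\nu<m\}\le C\epsilon$ for large $n$. Thus $E|\eta_\nu-\eta_n|\to0$, which implies (2.1)–(2.3). □

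We turn to sharpness.

*Proof of Theorem* 2.1(ii). *Step 1.* We show that (2.7) holds if, for some $M$ and all large $m$,

$$a_mP\{|\bar S_m|>Ma_m\}\le1. \tag{3.1}$$

Enlarge $M\ge1$ so that $x=Ma_m$ satisfies $m\sigma^2/x^2\le1/4$. For $i\le m$, consider the event that $|\bar X_i|>2x$, that $|\bar X_j|\le2x$ for all other $j\le m$, and that $|\bar S_m-\bar X_i|\le x$. These events are disjoint and imply $|\bar S_m|>x$. By Chebyshev's inequality, each has probability at least $P\{|\bar X_1|>2x\}/2$. Hence $ma_mP\{|\bar X_1|>2Ma_m\}\le2$.

For large $t$, take $m=\lfloor t/(16M^2)\rfloor$. Then $a(t)m/t\le a_m\le a(t)/(4M)$, and the second half of (2.7) follows.

If the first half fails, then $N=\lceil M^2a_m^2/(m\sigma^2)\rceil=o(\log m)$ along a subsequence. Split $\bar S_m$ into $N$ blocks whose lengths differ by at most one. By the central limit theorem, each block sum exceeds $\sigma\sqrt{m/N}$ with probability at least $1/10$. Thus $P\{\bar S_m>Ma_m\}\ge10^{-N}=m^{-o(1)}$, contradicting (3.1).

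*Step 2.* Suppose that (2.7) fails. By Step 1 we can choose $m_i\ge4m_{i-1}$ such that $\ell_i=\lceil i\,a(m_i)\rceil\le m_i/2$ and

$$A_i=\{|\bar S_{m_i}|>3\mu\ell_i\}\quad\text{satisfies}\quad h_i:=1/P(A_i)\le a(m_i).$$

Put $n_i=m_i+\ell_i$. On the $i$th block $|k-n_i|\le\ell_i$, define

$$\xi_k=h_i\big(1-|k-n_i|/\ell_i\big)I_{A_i},$$

and let $\xi_k=0$ off the blocks. This sequence is adapted, $0\le\xi_k\le a_k$, and $E\xi_k\le E\xi_{n_i}=1$.

For large $n$, an interval $[n,n+Ma_n]$ meets at most one block. If it meets the $i$th, the expected oscillation of $\xi$ on it is at most $Ma_n/\ell_i\le2M/i$. This gives (2.1)–(2.3) and (2.6) with $\zeta=\xi$. Conditions (2.4) and (2.5) hold because $0\le\xi_k\le a_k$, as in the proof of part (i).

*Step 3.* Take $b=\mu n_i$, $T=T_b$ and $\tau=\tau_b$, so that $T\le\tau$. On $\{T<\tau\}$, the time $T$ lies in a block and $b-\xi_T<S_T\le b$. Hence $E(\tau-T\mid\mathcal F_T)\le C(1+\xi_T)$ there.

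Earlier blocks contribute at most $Ca(n_i)P\{T\le b/(2\mu)\}\to0$ to $E(\tau-T)$. Later blocks contribute at most $E(\tau-2n_i)^+\to0$, by (2.11).

If $T<\tau$ and $T$ lies in the $i$th block, then $A_i$ occurs and $|\bar S_T|\le h_i+\mu\ell_i\le2\mu\ell_i$ for large $i$. Thus $|\bar S_T-\bar S_{m_i}|>\mu\ell_i$. By independence and Kolmogorov's inequality, this case has probability at most $CP(A_i)/\ell_i$. Its contribution is at most $C(1+h_i)P(A_i)/\ell_i\to0$.

Consequently $\mu ET_b=b+\kappa+o(1)$ along $b=\mu n_i$, whereas (1.2) would give $b+\kappa-1+o(1)$. □

*Proof of Corollary* 2.1, *sharpness*. For $a(t)=t^\alpha$, the perturbation just constructed satisfies (1.3)–(1.8), with $\theta=\theta^*=w_0=1$, $\delta_0=1/2$ and $K$ large. This settles (i).

For (ii), put $r=1+1/\alpha$. Let $X$ be bounded above, with $P\{X<-x\}=x^{-r}(\log x)^{-2}$ for large $x$. Then $E|X|^r<\infty$. Let $b=\mu n$ and

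$$A(d)=\Big\{\max_{k\le n}S_k\le b-2\mu d\Big\}.$$

For $n^\alpha\log n\le d\le n^\alpha(\log n)^{O(1)}$ we claim that

$$P(A(d))\asymp nd^{-r}(\log n)^{-2}=d^{-1}(n^\alpha/d)^{1/\alpha}(\log n)^{-2}. \tag{3.2}$$

The upper bound follows from (2.10) with $q$ large, since $A(d)\subset\{\bar S_n\le-2\mu d\}$. For the lower bound, require that exactly one $\bar X_i$, $i\le n$, be below $-3\mu d$, that its index be at most $n/2$, and that the partial sums of the other $\bar X_j$ stay within $\pm\mu d$. This implies $A(d)$. Since $d/\sqrt n\to\infty$, its probability is asymptotic to $(n/2)P\{\bar X_1<-3\mu d\}$.

Fix $J$. Starting from $d_1=\lceil n^\alpha\log n\rceil$, define for $j\le J$

$$A_j=A(d_j),\qquad N_j=\lceil1/(JP(A_j))\rceil,\qquad d_{j+1}=2N_j.$$

By (3.2) and induction, all these lengths are $n^\alpha(\log n)^{O(1)}$. Hence for large $n$,

$$2d_j\le N_j\le n,\qquad1/J\le N_jP(A_j)\le2/J,\qquad n^\alpha P(A_1)\le1/J.$$

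Choose such an $n=n(J)$ for each $J$, with $n(J)\ge4n(J-1)$. Set

$$\xi_k=-\mu(k-n-d_j)I_{A_j}\quad\text{for }n+d_j<k\le n+N_j,\ j\le J,$$

and $\xi_k=0$ at all other times.

Since $\xi\le0$, (1.4) follows from (2.11). On $(n,2n]$ the perturbation vanishes off $A_1$, which gives (1.3), (1.6) and (1.7).

Consider (1.5) with $m$ in place of $n$, $w_0=1$ and $K$ large. Its threshold is negative, so a term is nonzero only if $n+d_j<k\le n+N_j$ for some $(J,j)$ and $\mu(n+d_j-m)\le k^\alpha$. For large $J$ this forces $n+d_j/2<m\le n+N_j$. These ranges of $m$ are disjoint. Thus only one pair $(J,j)$ contributes, and the sum is at most $N_jP(A_j)\le2/J$. So (1.5) holds.

The event $\max_{i\le n}|\bar S_{n+i}-\bar S_n|\le\mu d_j$ is independent of $A_j$ and has probability at least $1/2$ for large $n$. On its intersection with $A_j$ we have $S_k\le b+\mu(k-n-d_j)$ for $n\le k\le2n$, and hence $T_b>n+N_j$. Therefore

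$$E(T_b-n-d_1)^+\ge\sum_{j\le J}(N_j-d_j)P(A_j)/2\ge1/4.$$

Theorem 4.2, applied to the zero perturbation, gives $E(\tau_b-n-d_1)^+\to0$. Since $T_b\ge\tau_b$, we obtain $E(T_b-\tau_b)\ge1/4-o(1)$ as $J\to\infty$. But $\zeta_n=0$, so (1.2) fails. □

## 4. Uniform integrability of the overshoot and the stopping time

The first result involves the perturbation only at and just after passage times. The second confines $T_b$ to a window in the $L^1$ sense.

**Theorem 4.1.** *Let $Y_k$ be as in (2.3), and let $G_b$ be events with $P(G_b)\to1$. Suppose that $ET_b$ and $\varrho_b=E[R_b;G_b]$ are finite for $b\ge b_0>0$, and that*

$$ET_b-ET_{b'}\le C(1+b-b'+\varrho_b),\qquad b_0\le b'\le b, \tag{4.1}$$

$$\lim_{x\to\infty}\limsup_{b\to\infty}E\big[(\Delta\xi_{T_b}-Y_{T_b}-x)^+;G_b\big]=0, \tag{4.2}$$

$$\Delta\xi_{T_b+j}=o_P(1)\quad\text{for each }j\ge1. \tag{4.3}$$

*Then $R_b$ converges in distribution to $H$, and $\varrho_b\to\kappa$.*

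**Theorem 4.2.** *Let $a$ be a window, and assume (2.4) and (2.7). Suppose either that (2.5) holds, or that $a(t)=t^\alpha$, (1.5) holds and $E|X|^r<\infty$ for some $r>1+1/\alpha$. Then, with $n=n_b$,*

$$\lim_{M\to\infty}\limsup_{b\to\infty}E\big[|T_b-n|;\,|T_b-n|>Ma_n\big]=0. \tag{4.4}$$

**Remark 4.1.** The first step in the proof of Theorem 4.1 bounds the overshoot in terms of its own mean, in the spirit of Lorden [12]. The second restarts the process at a fixed distance below the boundary, an approach due to Woodroofe [17].

*Proof of Theorem* 4.1. *Step 1: uniform integrability.* Write $T=T_b$, $V_k=b-Z_k$, and

$$U(y)=E\,\#\{0\le k<T:V_k<y\}.$$

If $b-y\ge b_0$, every $k$ counted here is at least $T_{b-y}$, so $U(y)\le ET_b-ET_{b-y}$. Otherwise we use $U(y)\le ET_b$ and (4.1) with $b'=b_0$. In both cases,

$$U(y)\le C(1+y+\varrho_b),\qquad y\ge0.$$

Since $R_b=X_T+\Delta\xi_T-V_{T-1}$,

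$$(R_b-2x)^+\le(X_T+Y_T-V_{T-1}-x)^++(\Delta\xi_T-Y_T-x)^+.$$

The pair $(X_k,Y_k)$ is independent of $\mathcal F_{k-1}$, and $V_{k-1}\ge0$ on $\{T\ge k\}$. So the first term on the right has mean at most

$$\sum_{k\ge1}E\big[(X_k+Y_k-V_{k-1}-x)^+;T\ge k\big]=\int_0^\infty P\{X_1+Y_1>x+y\}U(y)\,dy\le\epsilon(x)(1+\varrho_b).$$

Here $\epsilon(x)=C\int_0^\infty(1+y)P\{X_1+Y_1>x+y\}dy\to0$, because $X_1+Y_1$ is square integrable. Thus

$$\varrho_b-2x\le E[(R_b-2x)^+;G_b]\le\epsilon(x)(1+\varrho_b)+E[(\Delta\xi_T-Y_T-x)^+;G_b].$$

Choosing $x$ large, with $\epsilon(x)\le1/2$, shows that $\limsup_b\varrho_b<\infty$. The same inequality then gives

$$\lim_{x\to\infty}\limsup_{b\to\infty}E[(R_b-2x)^+;G_b]=0. \tag{4.5}$$

In particular, $R_b$ is tight as $b\to\infty$.

*Step 2: the limit law.* Fix $\delta>0$, $L>4\delta$ and an integer $J$. Let $\nu=T_{b-L}$ and $V=b-Z_\nu=L-R_{b-L}$. The walk $S_{\nu+j}-S_\nu$ is independent of $\mathcal F_\nu$. Denote its passage time and overshoot at level $v$ by $\tau'_v$ and $R'_v$. Consider the event

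$$\Big\{V\ge L/2,\quad\tau'_{2L}\le J,\quad R'_{V-\delta}>2\delta,\quad\max_{j\le J}|\xi_{\nu+j}-\xi_\nu|\le\delta\Big\}.$$

On it, $\tau'_{V-\delta}=\tau'_{V+\delta}\le J$. Hence $T_b=\nu+\tau'_V$ and $|R_b-R'_V|\le\delta$.

Let $b\to\infty$, $J\to\infty$, $L\to\infty$ and $\delta\to0$, in this order. The probability of the event tends to one, by tightness, (4.3), the linear renewal theorem and the continuity of $H$. On $\{V\ge L/2\}$, the conditional law of $R'_V$ given $\mathcal F_\nu$ is uniformly close to $H$ for large $L$. Thus $R_b$ converges in distribution to $H$, and (4.5) gives $\varrho_b\to\kappa$. □

The proof of Theorem 4.2 needs one estimate for the random walk.

**Lemma 4.1.** *Under (2.7), for every $c>0$,*

$$\lim_{M\to\infty}\limsup_{n\to\infty}\sum_{Ma_n\le j\le n}P\{W_{2n}>cj\}=0.$$

*Proof.* For $u\ge1$ we have $\sqrt u\,a(t)\le a(ut)\le ua(t)$. Hence (2.7) gives

$$P\{|X|>ua_n\}\le P\{|X|>a(un)\}\le\frac{Cu^{-3/2}}{na_n}. \tag{4.6}$$

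Put $y=a_n/\log n$ and $t=n/(2\log n)^2$. Then $a_n/(2\log n)^2\le a(t)\le y/2$. So for large $n$,

$$2nP\{|\bar X_1|>y\}\le C(\log n)^4/a_n\le n^{-1/3}.$$

The probability that four or more of $|\bar X_1|,\ldots,|\bar X_{2n}|$ exceed $y$ is therefore at most $n^{-4/3}$.

The means of the variables $\bar X_kI\{|\bar X_k|\le y\}$, $k\le2n$, have absolute values totaling at most $2n\sigma^2/y\le Ca_n$, by the first half of (2.7). By Bernstein's maximal inequality, their centered partial sums leave $[-z,z]$ with probability at most

$$2\exp\{-z^2/(4n\sigma^2+4yz/3)\}.$$

This is $O(n^{-2})$ when $z$ is a sufficiently large multiple of $a_n$.

Three summands of size at most $x/6$ contribute at most $x/2$. So there is an $M_1$ such that, uniformly in $x\ge M_1a_n$,

$$P\{W_{2n}>x\}\le2nP\{|\bar X_1|>x/6\}+O(n^{-4/3}).$$

By (4.6), the sum in the lemma is at most $CM^{-1/2}+o(1)$ for large $M$. □

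*Proof of Theorem* 4.2. Write $T=T_b$ and $L=\lceil Ma_n\rceil$. Since $|T-n|\le2(|T-n|-L)^+$ when $|T-n|\ge2L$, it suffices to show that

$$E(|T-n|-L)^+=\sum_{1\le k<n-L}P\{T\le k\}+\sum_{k\ge n+L}P\{T>k\} \tag{4.7}$$

tends to zero as $b\to\infty$ and then $M\to\infty$.

*Step 1: the first sum.* Let $M\ge2\theta/\mu$ and $k<n-L$. Outside the two events in (2.4), $T\le k$ implies $\bar S_T>\mu(n-k)-\theta a_n\ge\mu(n-k)/2$. Thus

$$P\{T\le k\}\le o(1/n)+P\{W_n>\mu(n-k)/2\}$$

uniformly in $k$, and Lemma 4.1 applies.

*Step 2: the second sum under* (2.5). Since $b<(n+1)\mu$, for large $n$ and $k\ge n+L$,

$$P\{T>k\}\le P\{\xi_k\le-\lambda\mu(k-n)\}+P\{W_k>(1-\lambda)\mu(k-n)/2\}.$$

Sum the first term by (2.5). Sum the second by Lemma 4.1 for $k\le2n$, and by (2.11) for $k>2n$.

*Step 3: the second sum under* (1.5). Let $d\ge0$ be an integer, $m=n+1+d$, and

$$B_{m,k}=\{\xi_k\le-(k-m)\mu+w_0k^\alpha\}.$$

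If $T>k$ and $B_{m,k}$ fails, then $\bar S_k<-x$, where $x=d\mu+w_0k^\alpha$. Fix $q$ with $q(2\alpha-1)\ge2$. Since $\{T\ge j\}$ is independent of $X_j$,

$$P\{T>k,\ \bar X_j<-x/q\text{ for some }j\le k\}\le E(T\wedge k)\,P\{\bar X_1<-x/q\}.$$

Together with (2.10) and Markov's inequality, this gives

$$P\{T>k\}\le P(B_{m,k})+CE(T\wedge k)(d+k^\alpha)^{-r}+Ck^{-2}. \tag{4.8}$$

First take $d=n$ and sum over $3n\le k<N$. The terms $P(B_{m,k})$ total $o(1)$ by (1.5). Also $\sum_k(n+k^\alpha)^{-r}\le Cn^{1/\alpha-r}=o(1/n)$. Hence, uniformly in $N>3n$,

$$E(T\wedge N)-E(T\wedge3n)\le o(1)+o(1/n)E(T\wedge N).$$

It follows that $ET=O(n)$, and then that $\sum_{k\ge3n}P\{T>k\}\to0$.

For the remaining $k$, put $\epsilon=\{\alpha(r-1)-1\}/2>0$, and let $M\ge3+3K$. Given $\beta\in[\alpha,1)$, take $d=\lceil n^\beta\rceil$. Then $m+Km^\alpha\le n+Mn^\beta$. By (1.5) and (4.8), the sum of $P\{T>k\}$ over $k<3n$ with $Mn^\beta\le k-n\le Mn^{\beta+\epsilon}$ is at most

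$$o(1)+CMn^{\beta+\epsilon+1-r\beta}\le o(1)+CMn^{-\epsilon}.$$

Finitely many such ranges, with $\beta=\alpha,\alpha+\epsilon,\alpha+2\epsilon,\ldots$, cover $n+L\le k<3n$. So the second sum in (4.7) tends to zero. □

## References

[1] Aldous, D. (1978). Stopping times and tightness. *Ann. Probab.* **6** 335–340.

[2] Alsmeyer, G. (1994). Random walks with stochastically bounded increments: renewal theory via Fourier analysis. *Yokohama Math. J.* **42** 1–21.

[3] Aras, G. and Woodroofe, M. (1993). Asymptotic expansions for the moments of a randomly stopped average. *Ann. Statist.* **21** 503–519.

[4] Edgar, G. A. and Sucheston, L. (1976). Amarts: a class of asymptotic martingales. A. Discrete parameter. *J. Multivariate Anal.* **6** 193–221.

[5] Freedman, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* **3** 100–118.

[6] Fuk, D. Kh. and Nagaev, S. V. (1971). Probability inequalities for sums of independent random variables. *Theory Probab. Appl.* **16** 643–660.

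[7] Gut, A. (1988). *Stopped Random Walks: Limit Theorems and Applications.* Springer, New York.

[8] Hagwood, C. and Woodroofe, M. (1982). On the expansion for expected sample size in non-linear renewal theory. *Ann. Probab.* **10** 844–848.

[9] Kim, D.-Y. and Woodroofe, M. (2006). A non-linear renewal theorem with stationary and slowly changing perturbations. In *Recent Developments in Nonparametric Inference and Probability*, IMS Lecture Notes Monogr. Ser. **50**. arXiv:math/0611695.

[10] Lai, T. L. and Siegmund, D. (1977). A nonlinear renewal theory with applications to sequential analysis I. *Ann. Statist.* **5** 946–954.

[11] Lai, T. L. and Siegmund, D. (1979). A nonlinear renewal theory with applications to sequential analysis II. *Ann. Statist.* **7** 60–76.

[12] Lorden, G. (1970). On excess over the boundary. *Ann. Math. Statist.* **41** 520–527.

[13] Melfi, V. F. (1992). Nonlinear Markov renewal theory with statistical applications. *Ann. Probab.* **20** 753–771.

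[14] Nagai, K. and Zhang, C.-H. (2006). Nonlinear renewal theorems for random walks with perturbations of intermediate order. In *Recent Developments in Nonparametric Inference and Probability*, IMS Lecture Notes Monogr. Ser. **50**. arXiv:math/0611693.

[15] Woodroofe, M. (1976). A renewal theorem for curved boundaries and moments of first passage times. *Ann. Probab.* **4** 67–80.

[16] Woodroofe, M. (1982). *Nonlinear Renewal Theory in Sequential Analysis.* SIAM, Philadelphia.

[17] Woodroofe, M. (1990). On the nonlinear renewal theorem. *Ann. Probab.* **18** 1790–1805.

[18] Zhang, C.-H. (1988). A nonlinear renewal theory. *Ann. Probab.* **16** 793–824.
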